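\documentclass[11pt]{article}

\usepackage[letterpaper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Sphere-Packing Proof of the Elias-Type Bound \\ for Codes Correcting Insertions and Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  This paper gives a new proof of Yasunaga's Elias-type bound on the size of codes correcting insertions and deletions.
  Earlier proofs average over insertion balls and control their overlaps by a Johnson bound.
  Ours packs disjoint deletion balls, and its one lemma is a union bound over a random ordering of the positions.
  It uses no list decoding, no second-moment estimate, and no count of supersequences.
  It also proves more: a $q$-ary code of length $n$ correcting $s$ deletions has at most
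  $q^n/\bigl(\binom{n-1}{s}(q-1)^s\bigr)$ codewords.
  This lowers the rate bound from $(1-H_q(\delta))/(1-\delta)$ to $1-H_q(\delta)$.
\end{abstract}

\section{Introduction}

We consider how large a code can be when its minimum Levenshtein distance is prescribed.

Yasunaga~\cite{Yas21} proved an analogue of the Elias bound for this problem, restated below as Theorem~\ref{thm:main}.
His proof leaves the unique decoding regime.
It counts the supersequences of each codeword, finds by averaging a word that contains many codewords,
and limits their number by the Johnson-type bound of Hayashi and Yasunaga~\cite{HY20}.
That bound comes from summing the pairwise distances in a list and applying the Cauchy--Schwarz inequality.

In this work, we show that plain sphere packing is enough.
The only property of the code that we use is that its deletion balls are disjoint.
The usual obstacle is that these balls differ widely in size, since a word with few runs has few subsequences.
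We remove it by giving weight $1/\binom{r+s-1}{s}$ to a word with $r$ runs.
Every ball of radius $s$ then has weight at least one, and the binomial theorem bounds the weight of the whole space.

First, we prove the resulting sphere-packing bound (Theorem~\ref{thm:packing}).
Next, we deduce Yasunaga's bound, for all its parameters, by an elementary estimate of a Hamming ball.
These two steps quote no outside result.
Finally, we give asymptotic consequences and compare the two proofs.

\subsection*{Related Work}

The simplest earlier proof of Theorem~\ref{thm:main} that we know is due to Yang~\cite{Yan26}.
He encodes each list as a binary constant-weight code, so that Johnson's classical bound~\cite{Joh62} replaces~\cite{HY20}.
The averaging step and the supersequence formula~\cite{CS75,Lev01} remain.
With the MRRW bound in place of Johnson's, he also improves the rate bound.

Packing deletion balls according to runs goes back to Levenshtein~\cite{Lev66},
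who treated fixed $s$ as $n\to\infty$; see also~\cite{CK14}.
The work closest to ours is that of Kulkarni and Kiyavash~\cite{KK13}, from whom we take the method of weighted packing.
They weight a word by the reciprocal of the size of its own deletion ball.
For $s=1$ their weights and ours coincide, and our argument returns their bound $(q^n-q)/((q-1)(n-1))$.
For larger $s$ our weights are no larger than theirs and can be summed exactly.
To our knowledge, Lemma~\ref{lem:weight} and Theorem~\ref{thm:packing} are new for $s \geq 2$.
The use of a random ordering follows Lubell's proof of Sperner's theorem~\cite{Lub66}.
The telescoping sum in the proof of Theorem~\ref{thm:main} is de Moivre's formula for the mean deviation of a binomial variable (see~\cite{DZ91}).

For list decoding of binary codes from a fraction $\delta$ of deletions,
Haeupler, Shahrasbi, and Sudan~\cite{HSS18} placed the capacity between $1-H_2(\delta)$ and $1-2\delta$.
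Con, Doron, and Ribeiro~\cite{CDR26} showed that it is $1-H_2(\delta)+o(\delta)$ as $\delta\to0$.
They also determined the capacity for insertions by analyzing greedy matchings of words whose probability depends only on their number of runs.

\section{Code Size Upper Bound}

Fix an alphabet $\Sigma$ of size $q\geq2$.
Two words are at Levenshtein distance $d$ if $d$ insertions and deletions, and no fewer, turn one into the other.
For words of equal length this number is even.
For $c\in\Sigma^n$, the deletion ball $D_s(c)$ is the set of subsequences of $c$ of length $n-s$.
Two words with intersecting balls are at distance at most $2s$.
Hence a code of minimum distance $d$ has pairwise disjoint balls of radius $s=d/2-1$.

A \emph{run} is a maximal block of equal consecutive symbols, and $r(z)$ is the number of runs of $z$.
We write
\[
  b_i=\binom{n-1}{i}(q-1)^i, \qquad b_{-1}=0, \qquad\text{so that}\quad \sum_{i=0}^{n-1} b_i=q^{n-1}.
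\]

We begin with the packing bound.

\begin{theorem}\label{thm:packing}
  Let $0\leq s<n$. If the balls $D_s(c)$, $c\in C\subseteq\Sigma^n$, are pairwise disjoint, then
  \[ |C|\leq \frac{q^n}{\binom{n-1}{s}(q-1)^s}. \]
\end{theorem}
\begin{proof}
  Give $z\in\Sigma^{n-s}$ the weight $w(z)=1/\binom{r(z)+s-1}{s}$.
  By Lemma~\ref{lem:weight} below, each ball has weight at least one, so $|C|\leq\sum_z w(z)$.
  Exactly $q\binom{n-1-s}{j}(q-1)^j$ words $z$ have $j+1$ runs, and
  $\binom{n-1}{s}\binom{n-1-s}{j}=\binom{n-1}{s+j}\binom{s+j}{s}$.
  Therefore
  \[ |C|\,b_s\leq b_s\sum_z w(z)=q\sum_{j=0}^{n-1-s} b_{s+j}\leq q^n. \qedhere\]
\end{proof}

\begin{lemma}\label{lem:weight}
  For $c\in\Sigma^n$ and $0\leq s<n$,
  \[ \sum_{z\in D_s(c)}\binom{r(z)+s-1}{s}^{-1}\geq1. \]
\end{lemma}
\begin{proof}
  We draw a random $z\in D_s(c)$ in such a way that no outcome has probability above its weight.

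  Given a set $M$ of \emph{marked} positions, cut $c$ just before each mark.
  In each piece that begins with a mark, keep the symbols equal to the marked one. Delete everything else.
  For example, $0\,|\,\underline{1}101\,|\,\underline{0}01$ becomes $11100$.
  Let $K(M)$ be the set of kept positions.
  Every run of the kept word starts at a mark, and marking a position that is already kept changes nothing.
  Moreover, the kept word determines $K(M)$.
  Indeed, no deleted symbol equals the nearest kept symbol on its left,
  so $K(M)$ is found by matching the kept word into $c$ greedily from the right.

  \emph{Drawing $z$.}
  Mark the positions one by one in a uniformly random order; $|K|$ starts at $0$ and ends at $n$.
  Let $i$ be the first mark that makes $|K|\geq n-s$, and let $M$ be the set of earlier marks.
  Slide the new mark to the right as far as possible:
  let $p\geq i$ be the largest position with $[i,p]\cap M=\emptyset$ and $|K(M\cup\{p\})|\geq n-s$.
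  Suppose we moved this mark on to the next occurrence of $c_p$ in its piece, or erased it if there is none.
  Then $|K|$ would fall below $n-s$, although $p$ is the only kept position that would be lost.
  Hence $|K(M\cup\{p\})|=n-s$. Let $z$ be the word kept by $M\cup\{p\}$.

  \emph{The probability of $z$.}
  An outcome $z$ determines the set $Q$ of its $s$ deleted positions
  and the set $P$ of the $r=r(z)$ positions of $c$ at which its runs start.
  We have $P\subseteq M\cup\{p\}$ and $Q\cap M=\emptyset$.
  Neither $i$ nor $p$ lies in $K(M)$, since marking either one enlarges $K$.
  Thus $p$ starts a run of $z$, and if $i<p$ then $i$ is deleted.
  So $i\in P\cup Q$, and $p$ is the first element of $P$ at or to the right of $i$.
  In particular, $z$ and $i$ determine $p$.

  The random order therefore lists $P\cup Q$ as follows: first the $r-1$ elements of $P\setminus\{p\}$, then $i$, then the other $s$ elements.
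  For given $z$ and $i$, this has probability $(r-1)!\,s!/(r+s)!$.
  A union bound over the at most $r+s$ values of $i$ gives
  \[ \Pr[z]\leq\frac{(r-1)!\,s!}{(r+s-1)!}=\binom{r+s-1}{s}^{-1}. \]
  Summing over $z$ proves the lemma.
\end{proof}

Equality holds in the lemma whenever all runs of $c$ are longer than $s$.

We now derive the main theorem of~\cite{Yas21}. As there, put
\[ I_q(n,t)=\sum_{i=0}^t\binom{n+t}{i}(q-1)^i. \]

\begin{theorem}[{\cite[Theorem~2]{Yas21}}]\label{thm:main}
  Suppose that $C\subseteq\Sigma^n$ has minimum Levenshtein distance $d<2n$, and that $t$ is an integer with $0\leq t<nd/(2n-d)$. Then
  \[ |C|\leq\left\lfloor\frac{(n+t)d}{(n+t)d-2nt}\cdot\frac{q^{n+t}}{I_q(n,t)}\right\rfloor. \]
\end{theorem}
\begin{proof}
  Let $h=d/2$, $s=h-1$, and $\theta=1-1/q$.
  The number $I_q(n,t)$ counts the words in $\{0,\dots,q-1\}^{n+t}$ with at most $t$ nonzero entries.
  By symmetry, the number $i$ of nonzero entries among the first $n$ is on average at most $nt/(n+t)$.
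  Sum $1-i/h$ over these words, drop the terms with $i\geq h$, and allow all $q^t$ choices of the last $t$ entries.
  This gives
  \[
    \frac{(n+t)d-2nt}{(n+t)d}\cdot I_q(n,t)\leq q^t\,T,
    \qquad\text{where}\quad T=\sum_{i=0}^{s}\Bigl(1-\frac ih\Bigr)\binom ni(q-1)^i.
  \]
  The left side is positive by the hypothesis on $t$, so it suffices to show that $|C|\,T\leq q^n$.

  If $h\leq\theta n$, then Pascal's rule gives
  \[
    T\leq\sum_{i=0}^{s}\Bigl(1-\frac{i}{\theta n}\Bigr)\binom ni(q-1)^i=\sum_{i=0}^{s}(b_i-b_{i-1})=b_s,
  \]
  and Theorem~\ref{thm:packing} applies.

  If $h>\theta n$, then every codeword repeats some symbol at least $n/q>n-h$ times.
  Each ball $D_s(c)$ thus contains a constant word, and $|C|\leq q$.
  Since $h\leq n$, we also have $T\leq\sum_{i=0}^n(1-i/n)\binom ni(q-1)^i=q^{n-1}$.
\end{proof}

We turn to asymptotics.
Let $R_q(\delta)$ be the limit superior of $\frac1n\log_q|C_n|$,
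where $C_n\subseteq\Sigma^n$ is a largest code of minimum Levenshtein distance at least $\lfloor 2\delta n\rfloor$.
Write $H_q(x)=x\log_q(q-1)-x\log_qx-(1-x)\log_q(1-x)$.
For $s=\delta n+O(1)$, Stirling's formula gives $b_s=q^{nH_q(\delta)+o(n)}$.
Theorem~\ref{thm:packing} then yields the following.

\begin{corollary}\label{cor:rate}
  For $0<\delta\leq1-1/q$, we have $R_q(\delta)\leq1-H_q(\delta)$.
\end{corollary}

If each word lies in at most $L$ of the balls $D_s(c)$, the proof of Theorem~\ref{thm:packing} gives $|C|\leq Lq^n/b_s$.
So the same rate bound holds for list decoding from deletions with lists of polynomial size.
Conversely, for $0<\delta<1/2$ and every rate below $1-H_2(\delta)$,
random binary codes are list decodable from a fraction $\delta$ of deletions with constant list size~\cite{HSS18}.
The two bounds meet.

\begin{corollary}\label{cor:list}
  For $0<\delta<1/2$, the capacity of list decoding binary codes from a fraction $\delta$ of deletions is $1-H_2(\delta)$.
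\end{corollary}

\section{Comparison}

We first compare the proofs.
The arguments of~\cite{Yas21,Yan26} work with overlapping balls of radius $t$.
They need the exact size of an insertion ball, an averaging step, a translation of subsequences into sets of positions,
and a quadratic inequality over pairs of codewords.
The argument above works with disjoint balls and examines one codeword at a time.
It needs a union bound and binomial sums.
The parameter $t$ plays no role in its combinatorial part,
because all cases of Theorem~\ref{thm:main} follow from the single inequality $|C|\,T\leq q^n$.
The saving is in ingredients and not in line count:
Yang's proof takes less space if Johnson's bound and the supersequence formula are quoted.

We next compare the bounds.
Table~\ref{tb:bounds} sets Theorem~\ref{thm:packing}, with $s=d/2-1$, beside the values reported for Theorem~\ref{thm:main} in~\cite[Table~1]{Yas21}.

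\begin{table}[htbp]
  \caption{Upper Bounds on $|C|$}\label{tb:bounds}
  \medskip\centering
  \begin{tabular}{ccc|rr}
    $q$ & $n$ & $d$ & Theorem~\ref{thm:main} & Theorem~\ref{thm:packing}\\\hline
    2 & 20 & 4  & 181 643     & 55 188\\
    2 & 20 & 10 & 2 452       & 270\\
    2 & 20 & 20 & 28          & 11\\
    2 & 40 & 20 & 203 859     & 5 188\\
    2 & 40 & 30 & 1 195       & 72\\
    4 & 20 & 10 & 316 287 316 & 3 502 120\\
    4 & 20 & 20 & 79 926      & 604\\
    4 & 20 & 30 & 71          & 19
  \end{tabular}
\end{table}

Asymptotically, Corollary~\ref{cor:rate} removes the factor $1/(1-\delta)$ from Yasunaga's rate bound.
He asked for a bound that also beats the MRRW bound over large alphabets.
The function $1-H_q(\delta)$ is the Gilbert--Varshamov rate of the Hamming metric.
Hence, for every $q$, no upper bound carried over from that metric can lie below Corollary~\ref{cor:rate}.

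\section{Conclusions}

We have obtained the Elias-type bound for insertions and deletions from a weighted packing of deletion balls,
and the packing bound has a smaller exponent.
Corollary~\ref{cor:list} shows that, for binary codes, no other choice of weights on these balls can lower the exponent further.
A better rate bound must therefore use a property of unique decoding that list decoding from deletions does not share.

\begin{thebibliography}{99}

\bibitem{CS75}
V.~Chv\'atal and D.~Sankoff.
Longest common subsequences of two random sequences.
\emph{J. Appl. Probab.}, 12, 1975.

\bibitem{CDR26}
R.~Con, D.~Doron, and J.~Ribeiro.
The insertion list-decoding capacity and an improved bound on the deletion list-decoding capacity.
arXiv:2607.03989, 2026.

\bibitem{CK14}
D.~Cullina and N.~Kiyavash.
An improvement to Levenshtein's upper bound on the cardinality of deletion correcting codes.
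\emph{IEEE Trans. Inf. Theory}, 60, 2014.

\bibitem{DZ91}
P.~Diaconis and S.~Zabell.
Closed form summation for classical distributions: variations on a theme of de Moivre.
\emph{Statist. Sci.}, 6, 1991.

\bibitem{HSS18}
B.~Haeupler, A.~Shahrasbi, and M.~Sudan.
Synchronization strings: list decoding for insertions and deletions.
In \emph{Proc. ICALP}, 2018.

\bibitem{HY20}
T.~Hayashi and K.~Yasunaga.
On the list decodability of insertions and deletions.
\emph{IEEE Trans. Inf. Theory}, 66, 2020.

\bibitem{Joh62}
S.~M. Johnson.
A new upper bound for error-correcting codes.
\emph{IRE Trans. Inf. Theory}, 8, 1962.

\bibitem{KK13}
A.~A. Kulkarni and N.~Kiyavash.
Nonasymptotic upper bounds for deletion correcting codes.
\emph{IEEE Trans. Inf. Theory}, 59, 2013.

\bibitem{Lev66}
V.~I. Levenshtein.
Binary codes capable of correcting deletions, insertions, and reversals.
\emph{Soviet Physics Doklady}, 10, 1966.

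\bibitem{Lev01}
V.~I. Levenshtein.
Efficient reconstruction of sequences from their subsequences or supersequences.
\emph{J. Combin. Theory Ser. A}, 93, 2001.

\bibitem{Lub66}
D.~Lubell.
A short proof of Sperner's lemma.
\emph{J. Combin. Theory}, 1, 1966.

\bibitem{Yan26}
Y.~Yang.
Improved Johnson-type bounds for insertion-deletion codes.
arXiv:2605.25090, 2026.

\bibitem{Yas21}
K.~Yasunaga.
Improved bounds for codes correcting insertions and deletions.
arXiv:2107.01785, 2021.

\end{thebibliography}

\end{document}
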